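\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cB}{{\cal B}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\par\medskip}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\begin{center}
{\LARGE\bf Reflection maps and pencils of conics:\\[2mm]
A complete classification}
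\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
We determine, up to null sets, all measurable solutions of the set-theoretical
reflection equation for the ten families of quadrirational Yang-Baxter maps.
No ansatz is made, and the solutions are not assumed to be rational, invertible
or of parametric form. In the underlying pencil of conics, they are projections
from a base point, inversions in a conic, or maps built from a real structure of
the pencil. The first two kinds are those found by Caudrelier, Cramp\'e and Zhang,
whose list is thereby proved to contain all rational solutions. The third kind
is not holomorphic and exists for every family, including $F_V$.
\end{abstract}

\section*{Introduction}

The study of set-theoretical solutions of the Yang-Baxter (YB) equation was
proposed by Drinfeld \cite{Drin}. On $\CC\PP^1$, the main examples are the
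quadrirational maps $F_I$--$F_V$ of Adler, Bobenko and Suris \cite{ABS}, which
come from the five types of pencils of conics, and the five related $H$ families
of \cite{PSTV}. The boundary counterpart of the YB equation is the reflection
equation \cite{Che,Sk}. Its set-theoretical version arose from the interaction of
vector solitons with a boundary \cite{CZ}, and its solutions are called reflection
maps.

Caudrelier, Cramp\'e and Zhang \cite{CCZ} classified the reflection maps
$(X,a)\mapsto(h_a(X),\sigma(a))$ of the quadrirational families within an ansatz.
They required the map to come from a folding of the YB map, $\sigma$ to be a
M\"obius involution, and both $h_a$ and the folding map to be M\"obius
transformations with coefficients of degree at most one in $a$. They solved the
resulting equations by computer algebra, added some degenerate solutions, and
asked for an interpretation in terms of pencils of conics.

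The subject has since developed in several directions. Folding constructions were
given for crystals \cite{KO} and for loop groups with an involution \cite{LC}.
Algebraic criteria and constructions were obtained in \cite{SVW,LV,DMS}. The
analogous problem for quad-graph equations was posed in \cite{CCZ2} and studied in
\cite{CKZ,SZ}, where \cite{SZ} classifies the boundary equations that come from a
factorization of the bulk equation. As far as we know, it has remained open
whether the list of \cite{CCZ} is complete, even among M\"obius maps.

In this article we solve the equation with measurability as the only assumption
(Theorem \ref{main}). It turns out that the list of \cite{CCZ} contains all
rational solutions and has a simple geometric meaning. There is exactly one
further kind of solution. Its simplest representative, for $F_V$, is
\begin{equation}\label{example}
\sigma(a)=\bar a\,,\qquad h_a(X)=X+\frac{\im a}{\im X}\,.
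\end{equation}

In the first section we recall the geometry of the YB maps and turn the reflection
equation into an intertwining relation between M\"obius transformations. In the
second section we construct the three kinds of solutions, list them, and prove
that there are no others. The proof studies the closed groups of M\"obius
transformations that respect the intertwining relation. We end with some open
questions.

\section{The reflection equation on a pencil of conics}

\subsection{Yang-Baxter maps}

The maps $\cR(a,b):(X,Y)\mapsto(f_{ab}(X,Y),g_{ab}(X,Y))$ of \cite{ABS} are given
in Table \ref{tabF}, with the set $\Sigma$ of allowed parameters. We regard $\cR$
as a map of $E\times E$, where $E=\CC\PP^1\times\Sigma$. It satisfies
$\cR_{21}=\cR_{12}$ and $\cR^2=Id$, and $\cR(a,a)$ is the permutation.

\begin{table}[htb]
\[\renewcommand{\arraystretch}{1.7}
\begin{array}{|c|c|c|c|c|c|}
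\hline
\text{Type}&f_{ab}&g_{ab}&P&Z(X,a)&\Sigma\\ \hline
F_I&aYP&bXP&\frac{(1-b)X+b-a+(a-1)Y}{b(1-a)X+(a-b)XY+a(b-1)Y}
 &\frac{X(X-1)}{X-a}&\CC\setminus\{0,1\}\\ \hline
F_{II}&YP/a&XP/b&\frac{aX-bY+b-a}{X-Y}&aX(X-1)&\CC\setminus\{0\}\\ \hline
F_{III}&YP/a&XP/b&\frac{aX-bY}{X-Y}&aX^2&\CC\setminus\{0\}\\ \hline
F_{IV}&YP&XP&1+\frac{b-a}{X-Y}&X(X-a)&\CC\\ \hline
F_V&Y+P&X+P&\frac{a-b}{X-Y}&X^2+a&\CC\\ \hline
\end{array}\]
\caption{The $F$ families and their pencils}\label{tabF}
\end{table}

As $X$ varies, the point $(1:X:Z(X,a))\in\CC\PP^2$ describes a conic $C_a$. These
conics belong to a pencil $C_\lambda=\{Q_\lambda=0\}$, where the quadratic form
$Q_\lambda$ is of degree one in $\lambda$. We write $Q_\lambda(x,y)$ for its polar
form. The smooth members are those with $\lambda\in\Sigma$, and we identify $E$
with their disjoint union. The finitely many points common to all members are the
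\emph{base points}. Any other point of the plane lies on exactly one member.

For $\lambda\in\Sigma$ and $x\notin C_\lambda$, let $I_x$ be the involution of
$C_\lambda$ that exchanges the two ends of each chord through $x$. A tangent counts
as a chord. We use the same symbol $I_x$ on all conics. The geometric description
of \cite{ABS} is
\begin{equation}\label{Rgeo}
\cR(p,q)=(I_qp,\,I_pq)\,,\qquad p\in C_a\,,\ q\in C_b\,,\ a\ne b\,.
\end{equation}
In the coordinates of Table \ref{tabF}, this is checked by computing the product
(for $F_V$, the sum) of the two roots of $\alpha+\beta X+\gamma Z(X,a)=0$. If $p$
is a base point and $q$ is not, \eqref{Rgeo} holds with $I_pq=p$, and likewise with
the roles exchanged. The map $\cR$ is undefined only when both arguments are the
same base point.

On a line $\ell$ without base points, $\lambda$ is a function of degree two. The
involution $\iota$ of $\ell$ that preserves $\lambda$ is the Desargues involution.
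If $p,q\in\ell$, then $\cR(p,q)=(\iota p,\iota q)$.

\begin{lemma}\label{rot}
Let $\lambda\in\Sigma$, let $x\ne y$ be points off $C_\lambda$, and let $\ell$ be
the line joining them.
\begin{enumerate}
\item[(i)] The fixed points of $I_xI_y$ on $C_\lambda$ are the points of
$\ell\cap C_\lambda$. Its invariant ${\rm tr}^2/\det$ equals
$4Q_\lambda(x,y)^2/(Q_\lambda(x)Q_\lambda(y))$.
\item[(ii)] If $\ell$ contains no base point, then $I_xI_y=I_{\iota y}I_{\iota x}$
on $C_\lambda$.
\item[(iii)] Suppose that $\ell\cap C_\lambda$ consists of two points. If the
M\"obius maps $K:C_\lambda\to C_\nu$ and $j:\ell\to\ell$ agree at these points,
then $KI_xI_yK^{-1}=I_{jx}I_{jy}$ on $C_\nu$.
\end{enumerate}
\end{lemma}
\prf A point is fixed exactly when some chord through it contains both $x$ and $y$.
For the other claims we may assume, by continuity, that $\ell\cap C_\lambda$
consists of two points. Represent them by vectors $e_1,e_2$ with
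$Q_\lambda(e_1,e_2)=1$, and write $x=e_1+t_xe_2$, $y=e_1+t_ye_2$. The map $I_x$ is
induced by the orthogonal reflection in $x$, which sends $e_1$ to $-t_xe_2$ and
$e_2$ to $-e_1/t_x$. Hence $I_xI_y$ has multiplier $t_x/t_y$ at $e_1$. This gives
the formula in (i). Since $t_x/t_y$ is a cross-ratio of $x,y,e_1,e_2$, it also
gives (iii). Finally, $\iota$ exchanges $e_1$ and $e_2$, so it has the form
$t\mapsto c/t$, and (ii) follows.
\finprf
Part (ii) is a Lax representation of $\cR$ of the kind described in \cite{SV}.

\subsection{Reflection maps}

Null sets and the abbreviation a.e.\ refer to Lebesgue measure on the complex
manifold in question.

\begin{definition}\label{def}
A reflection map is a Borel map $\cB:E\to E$ such that
\begin{equation}\label{RE}
\cB_1\cR_{21}\cB_2\cR_{12}=\cR_{21}\cB_2\cR_{12}\cB_1
\end{equation}
holds a.e.\ on $E\times E$.
\end{definition}
Both sides are defined a.e.\ for any $\cB$. Indeed, for a.e.\ $(p,q)$, neither $q$
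nor the first component of $\cR(p,q)$ or of $\cR(\cB p,q)$ is a base point.

We write $\sigma(p)\in\Sigma$ for the parameter of $\cB p$, and we allow it to
depend on both coordinates of $p$. The parametric maps of \cite{CCZ} are those for
which $\sigma$ is constant on each conic. Throughout, we use the notation
\[
p\in C_a\,,\quad p'=\cB p\in C_{a'}\,,\qquad\qquad r\in C_b\,,\quad r'=\cB r\in C_{b'}\,.
\]
It is convenient to evaluate \eqref{RE} at $(p,q)$ with $q=I_pr$, and to put
$u=I_rp$, so that $\cR(p,q)=(u,r)$. The changes of variables between $(p,r)$,
$(p,q)$ and $(u,q)$ are birational, so they preserve null sets.

\begin{lemma}\label{nobase}
If $\cB$ is a reflection map, then $p'$ is not a base point for a.e.\ $p$.
\end{lemma}
\prf Suppose that $p'$ is the base point $O$ for all $p$ in a set $N$ of positive
measure. Let $O_a$ denote $O$ regarded as a point of $C_a$. For a.e.\
$(p,r)\in N\times N$, equation \eqref{RE} reads
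\[
(\cB O_a,\ I_uO_{b'})=\cR(I_qO_{a'},\ \cB O_b)\,.
\]
Comparing parameters gives $a'=\sigma(O_a)$ and $b'=\sigma(O_b)$. Thus the
right-hand side depends only on $a$ and $q$. But $I_uO_{b'}$ determines the line
$Ou$, and hence the point $u\in C_a$. So $u$ is a function of $(a,q)$, which is
possible only on a null set of pairs $(u,q)$.
\finprf

\subsection{Intertwining relation}

Let $\cB$ be a Borel map such that $p'$ is a.e.\ not a base point. We define
\[
D_p=I_{p'}I_p\,,\qquad\qquad \varphi(p)=I_p\,p'\quad(\text{if }a'\neq a)\,.
\]
The map $D_p$ is a M\"obius transformation of each $C_\lambda$ with
$\lambda\ne a,a'$. When $p'\neq p$, let $L(p)$ be the line $pp'$. Then
$\varphi(p)$ is the second point of $L(p)\cap C_{a'}$, and $p'=I_p\varphi(p)$.
Thus $\varphi$ is the folding map of \cite{CCZ}. Here it is derived from $\cB$, and
nothing is assumed about it.

\begin{proposition}\label{crit}
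Put $v=I_qp'\in C_{a'}$ and $w=I_ur'\in C_{b'}$. The following holds for a.e.\
$(p,r)$.
\begin{enumerate}
\item[(i)] Equation \eqref{RE} at $(p,q)$ implies $\sigma(D_pr)=\sigma(r)$.
\item[(ii)] If $a'=b'$, it implies $v=w$ and $\cB(D_pr)=\cB(D_rp)$.
\item[(iii)] If $a'\ne b'$, it is equivalent to the equation
\begin{equation}\label{half}
\cB(D_pr)=I_vI_u\,r'
\end{equation}
together with the same equation with $p$ and $r$ exchanged.
\item[(iv)] If $a'\neq b'$ and $b'\ne b$, then \eqref{half} is equivalent to
\begin{equation}\label{inter}
\varphi(D_pr)=D_p\,\varphi(r)\,.
\end{equation}
\end{enumerate}
\end{proposition}
\prf For a.e.\ $(p,r)$ we have $b\ne a,a'$ and $a\neq b'$, and the lines $pr$, $p'q$
and $ur'$ contain no base point. By \eqref{Rgeo}, $\cR(u,r')=(D_rp,w)$ and
$\cR(p',q)=(v,D_pr)$. Therefore \eqref{RE} reads
\[
(\cB(D_rp),\,w)=\cR(v,\,\cB(D_pr))\,.
\]
Comparing parameters gives (i). If $a'=b'$, the last $\cR$ is the permutation, which
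gives (ii). Otherwise the equation says that $\cB(D_pr)=I_vw$ and $\cB(D_rp)=I_wv$.
Exchanging $p$ and $r$ exchanges $v$ and $w$, so this is (iii).

Lemma \ref{rot}(ii), applied to the lines $pr$ and $p'q$, gives
\begin{equation}\label{lax1}
I_qI_u=I_pI_r\,,\qquad I_{D_pr}I_v=I_{p'}I_q\,.
\end{equation}
Consequently, on every $C_\lambda$ with $\lambda\ne a,a',b$,
\begin{equation}\label{lax2}
I_{D_pr}\,I_v\,I_u=D_p\,I_r\,.
\end{equation}
Applying $I_{D_pr}$ to both sides of \eqref{half} now gives (iv).
\finprf
Relation \eqref{inter} is an analogue of the boundary zero curvature condition of
\cite{CKZ}. Equivariance also appears, as a sufficient condition, in \cite{SVW}.

\section{Reflection maps for the ten families}

\subsection{Symmetries}

By \cite{PSTV}, the families $H_I$, $H_{II}$, $H_{III}^A$, $H_{III}^B$ and $H_V$
have the form $\cR^s=s_1\cR s_2$, up to a change of coordinate on each conic and of
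the parameter. Here $\cR$ is an $F$ map, and $s$ is a M\"obius involution of each
conic such that $s_1s_2$ commutes with $\cR$. As observed in \cite{CCZ}, $\cR$ and
$\cR^s$ have the same reflection maps.

Indeed, $\cR^s=s_1\cR s_2=s_2\cR s_1$. Conjugation by $s_1$ therefore turns
\eqref{RE} for $(\cR^s,\cB)$ into \eqref{RE} for $(\cR,s\cB s)$. Conjugation by
$s_1s_2$ turns the latter into \eqref{RE} for $(\cR,\cB)$. So it is enough to treat
the $F$ families.

\subsection{Three constructions}

\step{Projections.}
Let $O$ be a base point and let $\sigma:\Sigma\to\Sigma$ be any Borel map. The
\emph{projection} sends $p\in C_a$ to the second point of $C_{\sigma(a)}$ on the
line $Op$.

\step{Inversions.}
Let $O$ be a point of the plane that is not a base point, and let $\sigma\ne Id$ be
a M\"obius involution of the $\lambda$-line. We call $(O,\sigma)$ \emph{admissible}
if, for a generic line $\ell$ through $O$, $\sigma$ exchanges the two critical
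values of $\lambda|_\ell$. These are the parameters of the two members tangent to
$\ell$. In a coordinate $t$ on $\ell$ with $\iota t=-t$, the map $\sigma$ then lifts
to two involutions $t\mapsto\pm c/t$. We call them $j_1$ and $j_2=\iota j_1$. The
fixed points of $j_i$ form the set $\ell\cap C_{\mu_i}$, where $\mu_1,\mu_2$ are the
fixed points of $\sigma$. Hence
\[
j_i(p)=Q_{\mu_i}(O,p)\,p-Q_{\mu_i}(p)\,O\,.
\]
This is the classical \emph{inversion} in $C_{\mu_i}$ with centre $O$. It is a
birational involution of the plane that maps a generic $C_\lambda$ onto
$C_{\sigma(\lambda)}$.

\step{Conjugations.}
Let $J$ be a real structure of the pencil, that is, an antilinear projective
involution of the plane that permutes the conics $C_\lambda$. The
\emph{conjugation} associated with $J$ is $\cB p=I_p(Jp)$. In coordinates, if
$J(X,a)=(\varphi_a(X),\sigma(a))$, then
\begin{equation}\label{fold}
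\cB(X,a)=(h_a(X),\sigma(a))\,,\qquad h_a(X)=g_{a\sigma(a)}(X,\varphi_a(X))\,.
\end{equation}
This is the folding formula of \cite{CCZ} with an antiholomorphic $\varphi_a$.
Folding by an antiholomorphic involution was used for the Manakov system in
\cite{CZ,LC}.

\begin{proposition}\label{suff}
Projections, inversions and conjugations are reflection maps. They remain so if
they are replaced by the identity on the conics $C_a$ with $a$ in any Borel subset
of $\Sigma$, or if they are modified on a null set.
\end{proposition}
\prf Suppose first that $a,a',b,b'$ are distinct. By Proposition \ref{crit}, it is
enough to check \eqref{inter}.

For a projection, $\varphi\equiv O$, and $D_p$ fixes $O$ because $O\in L(p)$.

For the inversion $\cB=j_2$ we have $\varphi=j_1$, with $j_1p=\iota p'$ and
$j_1p'=\iota p$. By Lemma \ref{rot}(iii) and (ii),
$\varphi D_p\varphi^{-1}=I_{\iota p}I_{\iota p'}=D_p$.

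For a conjugation, $\varphi=J$. The line $L(p)$ is $J$-invariant and $J$ commutes
with $\iota$ on it. So $Jp=\iota p'$ and $Jp'=\iota p$, and again
$JD_pJ=I_{Jp'}I_{Jp}=D_p$.

For inversions and conjugations this covers a.e.\ $(a,b)$. For projections,
\eqref{RE} is a rational identity in the independent parameters $a,a',b,b'$ and each
factor is birational, so the cases where parameters coincide follow by continuity.

Equation \eqref{RE} on $C_a\times C_b$ involves $\cB$ only on these two conics. If
$\cB=Id$ on $C_a$, both sides equal $\cR\cB_2\cR$. If $\cB=Id$ on $C_b$, both sides
equal $\cB_1$. Finally, $\cB$ is evaluated only at $p$, $r$, $D_pr$ and $D_rp$, and
for a.e.\ $(p,r)$ these points avoid any given null set.
\finprf

\subsection{Classification}

\begin{theorem}\label{main}
Let $\cR$ be one of $F_I$--$F_V$. A Borel map $\cB:E\to E$ is a reflection map if
and only if there is a Borel set $A\subset\Sigma$ such that, up to a null set,
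\begin{itemize}
\item $\cB$ is the identity on the conics $C_a$ with $a\notin A$;
\item on the conics $C_a$ with $a\in A$, $\cB$ is one and the same projection,
inversion or conjugation.
\end{itemize}
All maps of these three kinds are listed in Tables \ref{tabP}, \ref{tabI} and
\ref{tabC}. The $H$ families have the same reflection maps as the corresponding $F$
families.
\end{theorem}
Sufficiency is Proposition \ref{suff}, and necessity is proved in Section
\ref{secproof}. We first derive the tables.

\step{Projections.}
A projection preserves a coordinate on the pencil of lines through its base point.
These coordinates are given in Table \ref{tabP}. For instance, the entry $aX$ means
that $h_a(X)=aX/\sigma(a)$.

\begin{table}[htb]
\[\renewcommand{\arraystretch}{1.7}
\begin{array}{|c|c|c|c|c|}
\hline
F_I&F_{II}&F_{III}&F_{IV}&F_V\\ \hline
X,\ \ \frac Xa,\ \ \frac{X-1}{a-1},\ \ \frac{(a-1)X}{X-a}&X,\ \ aX,\ \ a(X-1)
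&X,\ \ aX&X,\ \ X-a&X\\ \hline
\end{array}\]
\caption{Projections: one preserved quantity for each base point}\label{tabP}
\end{table}

\step{Inversions.}
The members tangent to the line $\alpha+\beta X+\gamma Z=0$ are given by the roots
of a discriminant $\Delta=d_0\lambda^2+2d_1\lambda+d_2$, with a root at $\infty$ if
$d_0=0$. Write $\sigma$ as
$c_0\lambda\sigma(\lambda)+c_1(\lambda+\sigma(\lambda))+c_2=0$ with
$c_1^2\neq c_0c_2$. It exchanges the two roots exactly when
$\Phi=c_2d_0-2c_1d_1+c_0d_2$ vanishes. One finds
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&\Delta&\Phi\\ \hline
F_I&(\alpha-\gamma-\beta\lambda)^2+4\alpha(\beta+\gamma)\lambda
&(c_1+c_2)\beta^2-c_1(\alpha+\beta+\gamma)^2+(c_0+c_1)(\alpha-\gamma)^2\\
F_{II}&(\beta-\gamma\lambda)^2-4\alpha\gamma\lambda
&c_0\beta^2+2c_1\gamma(\beta+2\alpha)+c_2\gamma^2\\
F_{III}&\beta^2-4\alpha\gamma\lambda&c_0\beta^2+4c_1\alpha\gamma\\
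F_{IV}&(\beta-\gamma\lambda)^2-4\alpha\gamma
&c_0(\beta^2-4\alpha\gamma)+2c_1\beta\gamma+c_2\gamma^2\\
F_V&\beta^2-4\alpha\gamma-4\gamma^2\lambda&c_0(\beta^2-4\alpha\gamma)+4c_1\gamma^2
\end{array}\]
Thus a point $O=(z_0:z_1:z_2)$ that is not a base point gives an admissible pair
exactly when $z_0\alpha+z_1\beta+z_2\gamma$ divides $\Phi$. For $F_I$, the form
$\Phi$ factorizes if and only if one of $c_1$, $c_0+c_1$, $c_1+c_2$ vanishes. For
$F_{II}$ and $F_{III}$ the condition is $c_0c_1=0$, and for $F_{IV}$ and $F_V$ it is
$c_0=0$. Discarding the factors that correspond to base points leaves the pairs of
Table \ref{tabI}, and none for $F_V$. The two maps $h_a$ in each row are the two
intersections of the line $Op$ with $C_{\sigma(a)}$.

\begin{table}[htb]
\[\renewcommand{\arraystretch}{1.8}
\begin{array}{|c|c|c|c|c|}
\hline
\text{Type}&\sigma(a)&O&\multicolumn{2}{c|}{h_a(X)}\\ \hline
&\frac{\mu^2}{a}&(1:\mu:-1)&\frac{\mu X}{a}
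 &\frac{\mu((1+\mu)X-\mu-a)}{(a+\mu)X-(1+\mu)a}\\
F_I&1+\frac{\mu^2}{a-1}&(1:1-\mu:1)&1+\frac{\mu(1-X)}{a-1}
 &\frac{(a+\mu^2-1)X}{(a-\mu-1)X+a\mu}\\
&\frac{1-a}{a(\mu^2-1)+1}&(1+\mu:1:1-\mu)&\frac{(a-1)X}{(a+\mu a-1)X-a\mu}
 &\frac{1-a+\mu(a-X)}{a(\mu^2-1)+1}\\ \hline
F_{II}&\frac{\mu^2}{a}&(0:1:-\mu)&-\frac{aX}{\mu}&1+\frac{a(X-1)}{\mu}\\
&2\mu-a&(2:1:-\mu)&\frac{X}{2X-1}&\frac{a(X-1)+\mu}{2\mu-a}\\ \hline
F_{III}&\frac{\mu^2}{a}&(0:1:0)&\frac{aX}{\mu}&-\frac{aX}{\mu}\\ \hline
F_{IV}&2\mu-a&(0:1:-\mu)&-X&X-a+\mu\\ \hline
\end{array}\]
\caption{Inversions ($\mu\in\CC$, and $\mu\ne0$ unless $\sigma(a)=2\mu-a$)}\label{tabI}
\end{table}

\step{Conjugations.}
Our pencils have real coefficients. So $J$ is the complex conjugation of
coordinates followed by a projective automorphism of the pencil. For $F_I$ the
automorphisms are the $24$ permutations of the four base points, and $J^2=Id$
selects the ten whose square is trivial.

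For the other types, an automorphism fixes $(0:0:1)$ and the common tangent $z_0=0$,
after composing if necessary with $(X,a)\mapsto(1/(aX),a)$ in type $F_{III}$. It is
therefore affine in $(X,Z)$ and sends $X$ to $\kappa X+\delta$. Substitution in
$Z(X,a)$ shows that the image of $(X,a)$ is
\begin{itemize}
\item $(X,\nu a)$ or $(1-X,\nu a)$ for $F_{II}$,
\item $(\kappa X,\nu a)$ or $(\kappa/(aX),\nu a)$ for $F_{III}$,
\item $(\kappa X,\kappa a+\nu)$ for $F_{IV}$,
\item $(\kappa X+\delta,\kappa^2a+\nu)$ for $F_V$.
\end{itemize}
Imposing $J^2=Id$ gives Table \ref{tabC}. The choice $\varphi_a(X)=\bar X$ for $F_V$
is the map \eqref{example}. As an illustration, both sides of \eqref{RE} then send
$(X,a;Y,b)=(i,i;1+2i,2i)$ to $(\frac{31+3i}5,-i;\frac{21+8i}5,-2i)$.

\begin{table}[htb]
\[\renewcommand{\arraystretch}{1.6}
\begin{array}{|c|c|c|c|}
\hline
\text{Type}&\sigma(a)&\varphi_a(X)&\text{Conditions}\\ \hline
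&\bar a&\bar X,\quad\frac{\bar a}{\bar X},\quad\frac{\bar X-\bar a}{\bar X-1},
 \quad\frac{\bar a(\bar X-1)}{\bar X-\bar a}&\\
F_I&1-\bar a&1-\bar X,\quad\frac{(1-\bar a)\bar X}{\bar X-\bar a}&\\
&1/\bar a&1/\bar X,\quad\bar X/\bar a&\\
&\frac{\bar a}{\bar a-1}&\frac{\bar X}{\bar X-1},\quad\frac{\bar X-\bar a}{1-\bar a}&\\ \hline
F_{II}&\nu\bar a&\bar X,\quad1-\bar X&|\nu|=1\\ \hline
F_{III}&\nu\bar a&\kappa\bar X&|\kappa|=|\nu|=1\\
&\bar\kappa\bar a/\kappa&\kappa/(\bar a\bar X)&\kappa\ne0\\ \hline
F_{IV}&\kappa\bar a+\nu&\kappa\bar X&|\kappa|=1,\ \ \kappa\bar\nu+\nu=0\\ \hline
F_V&\kappa^2\bar a+\nu&\kappa\bar X+\delta
 &|\kappa|=1,\ \ \kappa\bar\delta+\delta=\kappa^2\bar\nu+\nu=0\\ \hline
\end{array}\]
\caption{Conjugations: $h_a$ is given by \eqref{fold}}\label{tabC}
\end{table}

\begin{corollary}
Every rational reflection map is an inversion or a projection with rational
$\sigma$. More generally, if a reflection map is rational on each conic, then only
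projections and inversions occur in Theorem \ref{main}.
\end{corollary}
\prf If $\cB$ is rational on $C_a$ and $\sigma(a)\neq a$, then $\varphi$ is rational
on $C_a$, so it is not antiholomorphic. This excludes conjugations. The identity is
the projection with $\sigma=Id$, and two rational maps that agree on a set of
positive measure are equal.
\finprf

Table \ref{tabI} is Table 2 of \cite{CCZ}, and its duality between $h_a$ and
$\varphi_a$ is the exchange of $j_1$ and $j_2$. Table \ref{tabP} gives the
non-constant maps in Table 3 of \cite{CCZ}. The constant entries of that table are
the folding maps $\varphi\equiv O$. By Lemma \ref{nobase} they cannot be used as
$h_a$, so the duality does not extend to the degenerate solutions.

Null sets and measurability both play a real role in the theorem. First, \eqref{RE}
holds identically for $a=b$, because $\cR(a,a)$ is the permutation. So any map that
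is the identity outside one conic is a solution. Second, \eqref{RE} for the map
\eqref{example} is a rational identity in $X,Y,a,b$ and their conjugates. It remains
true, wherever the denominators do not vanish, if the bar is replaced by a
non-measurable involutive automorphism of the field $\CC$. We do not classify such
non-measurable solutions.

\subsection{Proof of completeness}\label{secproof}

Let $\cB$ be a reflection map and let $M=\{p:p'\ne p\}$. We may assume that $M$ has
positive measure. By Lemma \ref{nobase}, we may remove a null set from $M$ so that
$p$ and $p'$ are not base points for $p\in M$. We say that $\cB$ is \emph{centred}
at a base point $O$ if $O\in L(p)$ for a.e.\ $p\in M$.

Since $p\in L(p)$, any given line equals $L(p)$ for only a null set of $p$. By Lemma
\ref{rot}(i), the action of $D_p$ on one conic determines $L(p)$. So any set of
positive measure in $M$ yields uncountably many distinct transformations $D_p$. Up
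to a factor $4$, the invariant ${\rm tr}^2/\det$ of $D_p$ on $C_\lambda$ is
\[
T_p(\lambda)=\frac{Q_\lambda(p,p')^2}{Q_\lambda(p)\,Q_\lambda(p')}\,.
\]
This is a rational function of degree at most two, and its denominator vanishes at
$a$ and $a'$. It is not a non-zero constant, since that would require $a=a'$ and
$Q_a(p,p')=0$, hence $p'=p$. If $T_p\equiv0$, then $L(p)$ is tangent to $C_a$ at $p$
and to $C_{a'}$ at $p'$.

We need two lemmas. We denote by $\Aut(C_b)\simeq PGL_2(\CC)$ the M\"obius group of
$C_b$ and by $\fs_b$ its Lie algebra.

\begin{lemma}\label{closed}
Let a Lie group act continuously on $\CC\PP^1$ by M\"obius maps, and continuously on
a separable metric space $W$. For a Borel map $\psi:\CC\PP^1\to W$, the elements $m$
such that $\psi\circ m=m\circ\psi$ a.e.\ form a closed subgroup.
\end{lemma}
\prf They form a subgroup because M\"obius maps preserve null sets. If $m_n\to m$,
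then $m_n\circ\psi\to m\circ\psi$ pointwise, and $\psi\circ m_n\to\psi\circ m$ in
measure by Lusin's theorem.
\finprf

\begin{lemma}\label{irr}
The following holds for a.e.\ $b$. Let $\fh\neq0$ be a real subalgebra of $\fs_b$
that is normalized by $D_p$ for a.e.\ $p\in M$. Then either $\fh=\fs_b$, or $\cB$ is
centred at some $O$ and $\fh$ contains all infinitesimal translations of the affine
line $C_b\setminus\{O\}$.
\end{lemma}
\prf We discard the countably many $b$ for which $\sigma^{-1}(b)$ is not null.
Suppose that $\fh\ne\fs_b$, and let $N\subset\Aut(C_b)$ be its normalizer. The
complex subalgebra $\fh+i\fh$ is normalized by $N$, and there are three cases.
\begin{enumerate}
\item[(a)] It is a Cartan subalgebra. Then $N$ preserves a pair of points.
\item[(b)] It is a nilpotent line or a Borel subalgebra. Then $N$ fixes a point
$O_b\in C_b$.
\item[(c)] It is $\fs_b$. Then $\fh\cap i\fh$ is a proper ideal, hence zero, and
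$\fh$ is a real form. So ${\rm tr}^2/\det=1+{\rm tr}\,{\rm Ad}$ is real on $N$.
\end{enumerate}
Call the line through the two fixed points of an involution its axis. The axes of
the involutions in $N$ form a null set of lines. In case (a) they join the pair or
pass through the pole of the joining line, in case (b) they pass through $O_b$, and
in case (c) they lie in the real projective plane $\PP(\fh)$.

If $T_p\equiv0$, then $D_p$ is an involution whose axis is the tangent to $C_a$ at
$p$. The rational map sending $p$ to this tangent is dominant, because the
discriminants $\Delta$ show that a generic line is tangent to a smooth member. Hence
$T_p\equiv 0$ only on a null subset of $M$.

So either no proper $\fh$ exists for any remaining $b$, and we are done, or $T_p$ is
non-constant for a.e.\ $p\in M$. In the second case, by Fubini's theorem, we may
discard a null set of $b$ and assume that $T_p(b)$ is not real for a.e.\ $p\in M$.
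This excludes (c). It also excludes (a): the map $D_p$ cannot exchange the two
points, as $T_p(b)\ne0$, and it fixes both only if $L(p)$ is the line joining them.

In case (b), $O_b\in L(p)$ for a.e.\ $p\in M$. At most one point of the plane has
this property. If it is not a base point, it lies on only one conic, which we
discard. So $\cB$ is centred at $O_b$. The algebra $\fh$ contains a non-zero
translation, since either $\fh$ or $[\fh,\fh]$ spans the nilpotent line. Conjugation
by $D_p$ multiplies this translation by a non-real number, so $\fh$ contains all
translations.
\finprf

We now prove the theorem in six steps, using Fubini's theorem freely.

\step{Step 1: $\cB$ is parametric.}
Fix a generic $b$. By Lemma \ref{closed}, the elements of $\Aut(C_b)$ that preserve
$\sigma|_{C_b}$ a.e.\ form a closed subgroup. By Proposition \ref{crit}(i), it
contains $D_p$ for a.e.\ $p\in M$. It is uncountable, so its Lie algebra is
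non-zero. By Lemma \ref{irr}, it contains all translations in some affine
coordinate. Hence $\sigma$ is a.e.\ constant on $C_b$, and from now on we write
$b'=\sigma(b)$.

If $\cB$ is centred at $O$, then for a.e.\ $p$ the point $p'$ is the second point of
$C_{a'}$ on the line $Op$. So $\cB$ is a projection. \emph{We assume from now on
that $\cB$ is not centred.}

Note also that $T_p$ is non-constant for a.e.\ $p\in M$. Indeed, $T_p\equiv0$ is
impossible if $a'=a$. If $a'\ne a$, it holds for finitely many $p\in C_a$, because
two distinct smooth conics have finitely many common tangents.

\step{Step 2: the level sets of $\sigma$ are null.}
Suppose that $\sigma=c$ on a set $A_c\subset\Sigma\setminus\{c\}$ of positive
measure. For a.e.\ $(p,r)$ with $a,b\in A_c$, Proposition \ref{crit}(ii) gives
$I_qp'=I_ur'$. By \eqref{lax1}, this means $\varphi(p)=\varphi(r)$. So $\varphi$ is
a.e.\ equal to a constant $O\in C_c$ on these conics, and $p'=I_pO$.

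Suppose that $O$ is not a base point, and put $p^*=I_Op$, $r^*=I_Or$. Lemma
\ref{rot}(ii) gives $D_p=I_{p^*}I_O$ and $D_r=I_{r^*}I_O$. Thus $D_pr=I_{p^*}r^*$
and $D_rp=I_{r^*}p^*$ are two distinct points of the line $p^*r^*$. By Proposition
\ref{crit}(ii) they have the same image under $\cB$, so they are collinear with $O$.
Then $p$, $r$ and $O$ are collinear, which is false for a.e.\ $(p,r)$.

So $O$ is a base point. It lies on $L(p)$ for a.e.\ $p$ with $a'=c$. For a.e.\
$p\in M$ with $a'\ne c$, relation \eqref{inter} with $b\in A_c$ gives $D_pO=O$, so
again $O\in L(p)$. Thus $\cB$ is centred, a contradiction. In particular,
\eqref{half} holds for a.e.\ $(p,r)$.

\step{Step 3: $\cB$ is a.e.\ the identity on a.e.\ conic with $b'=b$.}
Fix a generic $b$ with $b'=b$, and suppose that $M\cap C_b$ has positive measure. We
use the first order in $\lambda-b$ of \eqref{inter}, identifying all conics through
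the coordinate $X$.

For $r=(Y,b)$, the map $I_r$ acts on $C_\lambda$ as $X\mapsto f_{\lambda b}(X,Y)$,
and $f_{bb}(X,Y)=Y$ for $X\ne Y$. If $r'=(Y',b)\ne r$, let
$\hat\varphi(r)\in T_Y\CC\PP^1$ be the derivative at $\lambda=b$ of
$\lambda\mapsto f_{\lambda b}(Y',Y)$. This derivative is unchanged if $Y'$ is
replaced by a holomorphic function of $\lambda$ with value $Y'$ at $b$, because
$f_{bb}(\cdot,Y)$ is constant. If $r'=r$, let $\hat\varphi(r)$ be an extra isolated
point $*$.

The group $PGL_2(\CC[\varepsilon])$, with $\varepsilon^2=0$, acts on $T\CC\PP^1$, and
we let it fix $*$. Evaluating $D_p$ at $\lambda=b+\varepsilon$ gives an element
$\hat D_p$ of this group. Since $I_vI_ur=D_pr$ on $C_b$, equation \eqref{half} shows
that $\cB$ fixes $r$ if and only if it fixes $D_pr$. If $r'\ne r$, apply
\eqref{lax2} to the point of $C_\lambda$ with coordinate $Y'$, differentiate at
$\lambda=b$, and use \eqref{half}. In both cases we get
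\[
\hat\varphi(D_pr)=\hat D_p\,\hat\varphi(r)\,.
\]
Let $G\subset PGL_2(\CC[\varepsilon])$ be the closed subgroup given by Lemma
\ref{closed} for $\hat\varphi$, and let $\fg$ be its Lie algebra. An element
$1+\varepsilon\xi$ with $\xi\neq0$ adds to $\hat\varphi$ a vector field with at most
two zeros, so it is not in $G$. Hence $\fg$, which is non-zero, projects injectively
to $\fs_b$. By Lemma \ref{irr} the projection is onto.

Thus $\fg=\{\xi+\varepsilon\,\partial(\xi)\}$ for a derivation $\partial$ of the real
Lie algebra $\fs_b$. This algebra is semisimple, so $\partial$ is inner. After a
conjugation we therefore have $\fg=\fs_b$, whose normalizer is $PGL_2(\CC)$. So
$\hat D_p$ is conjugate to a matrix independent of $\varepsilon$, and
$\frac{dT_p}{d\lambda}(b)=0$ for a.e.\ $p\in M$. Since $T_p$ is non-constant, this
can happen only for a null set of $b$.

We conclude that, up to a null set, $M$ is the union of the conics $C_b$ with $b$ in
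$A=\{b:\sigma(b)\ne b\}$. In particular $A$ has positive measure.

\step{Step 4: $\varphi$ is a collineation on a.e.\ conic $C_b$ with $b\in A$.}
Fix a generic $b\in A$. Let $G$ be the closed group of pairs
$(m,m')\in\Aut(C_b)\times\Aut(C_{b'})$ such that $\varphi\circ m=m'\circ\varphi$ a.e.
By \eqref{inter}, it contains $(D_p,D_p)$ for a.e.\ $p\in M$. Its first projection is
uncountable and $G$ has countably many components. So the first projection of its Lie
algebra is non-zero. By Lemma \ref{irr}, the identity component $G^0$ projects onto
$\Aut(C_b)$.

Suppose that $G$ contains $(1,m')$ with $m'\ne1$. Then $\varphi$ takes its values
a.e.\ among the at most two fixed points of $m'$. The connected group $G^0$ fixes each
value taken on a set of positive measure. So $\varphi$ is invariant under $\Aut(C_b)$,
and it is a.e.\ a constant $O\in C_{b'}$. Then $D_pO=O$, so $O\in L(p)$ for a.e.\
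$p\in M$. This determines $O$ independently of $b$. As $\cB$ is not centred, $O$ is
not a base point, so it determines $b'$. By Step 2, this case occurs only for a null
set of $b$.

Thus $G$ is the graph of a continuous homomorphism $\Aut(C_b)\to\Aut(C_{b'})$, which
is non-trivial because $D_p\ne Id$. Every non-trivial continuous endomorphism of
$PGL_2(\CC)$ is the conjugation by a holomorphic or antiholomorphic M\"obius map. So
there is such a map $K_b:C_b\to C_{b'}$ with
\begin{equation}\label{K}
K_bD_pK_b^{-1}=D_p\qquad\text{for a.e.\ }p\in M\,.
\end{equation}
Moreover, $K_b^{-1}\varphi$ commutes a.e.\ with every M\"obius map. The translations
force it to be $X\mapsto X+c$ a.e., with $c\in\CC\cup\{\infty\}$, and the remaining
M\"obius maps force $c=0$. Hence $\varphi=K_b$ a.e.\ on $C_b$.

Extend $K_b$ to a linear or antilinear collineation of the plane. It is not the
identity, since $b'\neq b$. By \eqref{K} and Lemma \ref{rot}(i), it preserves $L(p)$
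for a.e.\ $p\in M$. We shall use the fact that a linear collineation other than the
identity preserves only finitely many lines, apart from possibly all the lines
through one point.

\step{Step 5: some $K_b$ is antilinear.}
Call it $J$. The lines through a given point that are preserved by $J$ form at most a
circle in the pencil of lines, so their union is null. Therefore the lines $L(p)$,
$p\in M$, are not a.e.\ concurrent, and the only linear collineation that preserves
a.e.\ $L(p)$ is the identity. It follows that every $K_b$ is antilinear, that
$J^2=Id$, and that $K_bJ=Id$. So all the $K_b$ equal $J$.

The involution $J$ maps infinitely many members of the pencil to members of the
pencil, so it is a real structure. For a.e.\ $r\in M$ we have
$r'=I_r\varphi(r)=I_r(Jr)$. Thus $\cB$ is a conjugation on $M$.

\step{Step 6: every $K_b$ is linear.}
Then a.e.\ $L(p)$ passes through one point $O$, and each $K_b$ preserves all lines
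through $O$. As $\cB$ is not centred, $O$ is not a base point. So a.e.\ $L(p)$
contains no base point.

Choose two generic values $b_1,b_2\in A$ with $\{b_1,b_1'\}\ne\{b_2,b_2'\}$. By
\eqref{K}, $T_p(b_i')=T_p(b_i)$ for $i=1,2$ and a.e.\ $p\in M$. Hence $T_p$ has degree
exactly two. The M\"obius involution $\sigma_0$ that preserves $T_p$ exchanges $b_i$
and $b_i'$, so it does not depend on $p$. It exchanges the poles $a,a'$ of $T_p$. It
also fixes the double zero $\mu$ of $T_p$, which satisfies $Q_\mu(p,p')=0$ and
$\mu\ne a,a'$.

The form $Q_\mu$ is non-degenerate on $L(p)$, since otherwise $Q_\mu(p,p')=0$ would
put $p$ or $p'$ on $C_\mu$. Take a coordinate $t$ on $L(p)$ with $\iota t=-t$. The
zeros of $Q_\mu$ are then $\pm\sqrt c$ with $c\ne0,\infty$, and $Q_\mu(p,p')=0$ says
that $t\mapsto c/t$ exchanges $p$ and $p'$. This map induces an involution of the
$\lambda$-line that agrees with $\sigma_0$ at $a$, $a'$ and $\mu$, and so equals
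$\sigma_0$. It exchanges the critical points $t=0,\infty$. This holds for infinitely
many lines through $O$, so $(O,\sigma_0)$ is admissible. Moreover
$p'\in\{j_1p,j_2p\}$ for a.e.\ $p\in M$.

It remains to show that the choice between $j_1$ and $j_2$ does not depend on $p$.
Put $b=b_1$. For generic $r\in C_b$, the point $K_br$ lies on $C_{\sigma_0(b)}$ and on
the line $Or$, so it is $j_1r$ or $j_2r$. All three maps are rational on $C_b$, so we
may assume that $K_b=j_1$ on $C_b$. By \eqref{K} and Lemma \ref{rot}(iii), for a.e.\
$p\in M$,
\[
D_p=I_{j_1p'}I_{j_1p}\qquad\text{on }C_{b'}\,.
\]
If $p'=j_1p$, this says $D_p=D_p^{-1}$, that is, $T_p(b')=0$. This is impossible,
because $\sigma_0$ fixes the zero of $T_p$ and moves $b'$. Hence $p'=j_2p$ for a.e.\
$p\in M$, and $\cB$ is an inversion on $M$. Theorem \ref{main} is proved.
\finprf

\section*{Conclusions and perspectives}

The reflection equation for the ten quadrirational families is now solved in the
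measurable class. The parametric form, the folding and the involutivity of $\sigma$
in the non-degenerate cases, which were assumptions in \cite{CCZ}, are consequences
of the equation. The three kinds of solutions correspond to the three possible forms
of the folding map on a conic: a constant, a M\"obius map, or an antiholomorphic
M\"obius map.

Several questions remain. Formula \eqref{Rgeo} makes sense for pencils of quadrics in
any dimension, and it would be natural to seek a classification there, with an
orthogonal group in place of $PGL_2(\CC)$. The link between reflection maps and
boundary equations on quad-graphs \cite{CCZ2} suggests looking for non-holomorphic
boundary equations associated with the conjugations. Finally, one may ask whether the
group-theoretic argument used here shows that every integrable boundary equation for
the quad-graph equations of \cite{SZ} comes from a factorization.

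\end{document}
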